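\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{palatino}
\usepackage{parskip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\def\D{\mathbb{D}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\re{\mathop{\rm Re}\nolimits}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}
\renewcommand{\phi}{\varphi}

\title{Ces\`{a}ro invariant model spaces without semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallardo-Guti\'errez, Partington, and Ross proved that a model space of a nonconstant inner function is invariant for the Ces\`{a}ro operator on $H^2$ precisely when that function is singular with a single atom at $1$. This paper gives a short proof, in which the theory of operator semigroups is replaced by the fact that a bounded function on $(0,1)$ is determined by its moments. We also prove directly their descriptions of the invariant subspaces lying in such a model space and of those of finite co-dimension. Along the way, we correct an explicit cyclic vector.
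\end{abstract}

\maketitle

\section{Introduction}

Let $H^2$ be the {\em Hardy space} of the open unit disk $\D$, that is, the Hilbert space of power series $f(z) = \sum_{n \geq 0} a_n z^n$ with square summable coefficients \cite{Duren}. Our subject is the {\em Ces\`{a}ro operator}
\begin{equation}\label{C}
(Cf)(z) := \frac{1}{z}\int_0^z \frac{f(\xi)}{1-\xi}\, d\xi = \sum_{n \geq 0} \frac{a_0 + \cdots + a_n}{n+1}\, z^n,
\end{equation}
which is bounded on $H^2$ by Hardy's inequality. Brown, Halmos, and Shields \cite{BHS} found its norm and spectrum. Kriete and Trutt showed that it is subnormal \cite{KT1} and went on to study its invariant subspaces \cite{KT2}. (Subspaces are always closed.)

Each inner function $u$ gives rise to a {\em model space} $(uH^2)^{\perp}$. The central result of Gallardo-Guti\'errez, Partington, and Ross \cite[\S 6]{GPR} is that the nonzero model spaces invariant for $C$ are exactly
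$$\K_{\alpha} := (u_{\alpha}H^2)^{\perp}, \quad \mbox{where} \quad u_{\alpha}(z) := \exp\Big(\alpha\,\frac{z+1}{z-1}\Big), \quad \alpha > 0.$$
Their proof, and a later one by Eidt and Noor \cite[Thm.~C]{EN}, both start from a theorem of Gallardo-Guti\'errez and Partington \cite[Thm.~2.1]{GP}: a subspace is invariant for $C^*$ if and only if it is invariant for every member of a certain semigroup of composition operators. That theorem is obtained from the norms of these operators, the generator of the semigroup, and the cogenerator theorem for contraction semigroups. With it in hand, one argument excludes the zeros of $u$ and another locates its singular measure. A different route, pointed out in \cite{GPR}, uses the work of Aleman and Korenblum \cite{AK} on the invariant subspaces of the Volterra operator on $H^2$.

Our aim is to show that none of this is needed. In Theorem \ref{main} we apply $C^*$ to the functions $(1-z)^n u$ and obtain the moments of $u$ along the segment from $1$ to $z$. If $uH^2$ is invariant, these moments must all be small wherever $u$ is small. Hence a zero of $u$, or a point other than $1$ in the support of its singular measure, would make $u$ vanish on a whole segment. The same formula gives the converse at once. Apart from this formula, the proof uses only the density of the polynomials and two textbook facts about inner functions, recalled in \S \ref{prelim}.

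The other two classifications in \cite{GPR} are derived there from a model of $C^*$ by translations on a weighted $L^2$ space, reached through four successive unitary maps. They too have direct proofs, which are independent of Theorem \ref{main}. In \S \ref{cyclic} we show that $I - C$ on $\K_{\alpha}$ is similar to the unilateral shift, so that the invariant subspaces inside $\K_{\alpha}$ are parameterized by inner functions and are all cyclic. In \S \ref{finite} we read off the finite co-dimensional invariant subspaces from a differential equation with constant coefficients. Finally, \S \ref{final} explains why our cyclic vector for $\K_{\alpha}$ differs from the one proposed in \cite{GPR}.

\section{The adjoint and inner functions}\label{prelim}

Write $H^{\infty}$ for the bounded analytic functions on $\D$. Transposing the matrix of \eqref{C} gives
\begin{equation}\label{monomial}
C^* z^n = \frac{1 + z + \cdots + z^n}{n+1} = \frac{1 - z^{n+1}}{(n+1)(1-z)}.
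\end{equation}
This leads to the well known formula (see \cite{GP, Sis})
\begin{equation}\label{average}
(C^* f)(z) = \int_0^1 f\big(1 - t(1-z)\big)\, dt, \quad f \in H^{\infty}, \; z \in \D.
\end{equation}
Indeed, for polynomials this is \eqref{monomial}, and the Fej\'er means of any $f \in H^{\infty}$ converge to $f$ both in $H^2$ and boundedly on $\D$.

We need the following standard properties of an inner function $u$.
\begin{enumerate}
\item[(a)] A function $g \in H^{\infty}$ belongs to $uH^2$ if and only if $|g| \leq M|u|$ on $\D$ for some constant $M$. This holds because an $H^2$ function with bounded boundary values is bounded \cite[Ch.~2]{Duren}.
\item[(b)] The {\em spectrum}
$$\sigma(u) := \Big\{\zeta \in \overline{\D} : \liminf_{z \in \D,\, z \to \zeta} |u(z)| = 0\Big\}$$
contains the zeros of $u$ and the support of its singular measure \cite[Ch.~7]{GMR}. So, by the canonical factorization, if $u$ is nonconstant and $\sigma(u) \subset \{1\}$, then $u = c u_{\alpha}$ with $|c| = 1$ and $\alpha > 0$.
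\end{enumerate}

\section{The invariant model spaces}\label{model}

Here is the main result.

\begin{Theorem}[Gallardo-Guti\'errez--Partington--Ross \cite{GPR}]\label{main}
Let $u$ be a nonconstant inner function. Then $(uH^2)^{\perp}$ is invariant for $C$ if and only if $u = c u_{\alpha}$ for some $|c| = 1$ and $\alpha > 0$.
\end{Theorem}

\begin{proof}
For $n \geq 0$ and $z \in \overline{\D} \setminus \{1\}$, set
$$m_n(z) := \int_0^1 t^n\, u\big(1 - t(1-z)\big)\, dt.$$
The point $1 - t(1-z)$ lies in $\D$ when $0 < t < 1$. Thus $|m_n| \leq 1$ and, by bounded convergence, $m_n$ is continuous on $\overline{\D} \setminus \{1\}$. By \eqref{average},
$$C^*\big((1-z)^n u\big) = (1-z)^n m_n.$$
The functions $(1-z)^n u$ span a dense subset of $uH^2$. So, by (a), $uH^2$ is invariant for $C^*$, or equivalently $(uH^2)^{\perp}$ is invariant for $C$, if and only if there are constants $M_n$ with
\begin{equation}\label{test}
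|1-z|^n\, |m_n(z)| \leq M_n\, |u(z)| \quad \mbox{for all $z \in \D$ and $n \geq 0$}.
\end{equation}

Suppose that $u = c u_{\alpha}$. Then
$$|u(z)| = \exp\Big(\alpha - 2\alpha \re \frac{1}{1-z}\Big).$$
Replacing $z$ by $1 - t(1-z)$ divides the positive number $\re \frac{1}{1-z}$ by $t$, and so decreases $|u|$. Hence $|m_n| \leq |u|$ on $\D$, and \eqref{test} holds.

Conversely, assume \eqref{test} and suppose that $\sigma(u)$ contains a point $\zeta \neq 1$. Letting $z \to \zeta$ along a sequence on which $u \to 0$, we get $m_n(\zeta) = 0$ for every $n$. In other words, the bounded continuous function $t \mapsto u(1 - t(1-\zeta))$ is orthogonal to all polynomials in $L^2(0,1)$, and is therefore zero. Then $u$ vanishes on a segment in $\D$, which is impossible. Thus $\sigma(u) \subset \{1\}$, and (b) finishes the proof.
\end{proof}

\begin{Remark}
The inequality $|u_{\alpha}(1 - t(1-z))| \leq |u_{\alpha}(z)|$ is the one used in \cite{GPR}, where it is traced to Cowen and Wahl \cite{CW}. Looking at points where $|u|$ is small is also an idea from \cite{GPR}. The ingredient we have not seen elsewhere is the moment argument, which takes the place of the semigroup theorem and handles zeros and singular mass together.
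\end{Remark}

\section{Cyclic subspaces}\label{cyclic}

Fix $\alpha > 0$. The Paley--Wiener theorem, transferred to the disk as in Sarason \cite{Sar}, says that
$$\psi \mapsto \frac{\sqrt{2}}{1-z} \int_0^{\infty} \psi(s)\, u_s(z)\, ds$$
is a unitary operator from $L^2(0,\infty)$ onto $H^2$. Since $u_{\alpha} u_s = u_{\alpha + s}$, it carries $L^2(\alpha, \infty)$ onto $u_{\alpha}H^2$, and hence $L^2(0,\alpha)$ onto $\K_{\alpha}$. Put
$$E_s(z) := \frac{e^s u_s(z)}{1-z} = \frac{1}{1-z}\exp\Big(\frac{-2sz}{1-z}\Big).$$
As $e^s$ is bounded above and below on $(0,\alpha)$, the operator
$$W: L^2(0,\alpha) \to \K_{\alpha}, \quad (W\phi)(z) := \int_0^{\alpha} \phi(s)\, E_s(z)\, ds,$$
is bounded and invertible. Let $S$ denote the shift $f \mapsto zf$ on $H^2$.

The similarity in the next theorem is due to \cite[\S 6]{GPR}. In our proof, \eqref{intertwine} is a form of an identity that Liang \cite[\S 2]{Liang} derives from the semigroup. That $I - Q$ is a shift goes back to \cite{BHS}, and the Laguerre basis which exhibits this can be found in \cite[\S 3]{AM}.

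\begin{Theorem}\label{shift}
There is a bounded invertible operator $X: H^2 \to \K_{\alpha}$ such that
$$(I - C)X = XS \quad \mbox{and} \quad X1 = \frac{u_{\alpha} - e^{-\alpha}}{z}.$$
\end{Theorem}

\begin{proof}
Two elementary integrations give, for $s > 0$ and $z \in \D \setminus \{0\}$,
\begin{equation}\label{two}
\frac{1}{z}\int_0^z \frac{E_s(\xi)}{1-\xi}\, d\xi = \frac{1 - e^s u_s(z)}{2sz} = \frac{1}{s}\int_0^s E_x(z)\, dx.
\end{equation}
Multiply by $\phi(s)$, where $\phi \in L^2(0,\alpha)$, and integrate over $(0,\alpha)$. The function $E_s(\xi)$ is bounded for $0 \leq s \leq \alpha$ and $\xi \in [0,z]$, so Fubini's theorem applies on both sides and yields
\begin{equation}\label{intertwine}
CW = WQ, \quad \mbox{where} \quad (Q\phi)(x) := \int_x^{\alpha} \frac{\phi(s)}{s}\, ds.
\end{equation}
Here $Q$ is bounded on $L^2(0,\alpha)$ by Hardy's inequality.

The Laguerre polynomials
$$L_n(y) = \sum_{k=0}^{n} \binom{n}{k} \frac{(-y)^k}{k!}$$
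form an orthonormal basis of $L^2((0,\infty), e^{-y}dy)$ \cite[Ch.~V]{Szego}, and Pascal's rule shows that
$$L_n(y) - \int_0^y L_n(v)\, dv = L_{n+1}(y).$$
Now substitute $y = \log(\alpha/x)$. The functions $\ell_n(x) := L_n(\log(\alpha/x))$ form an orthogonal basis of $L^2(0,\alpha)$, each has norm $\sqrt{\alpha}$, and $(I - Q)\ell_n = \ell_{n+1}$. Therefore
$$X z^n := -2e^{-\alpha}\, W\ell_n, \quad n \geq 0,$$
defines a bounded invertible operator from $H^2$ onto $\K_{\alpha}$, and $(I - C)X = XS$ by \eqref{intertwine}. Since $\ell_0 = 1$, the value of $X1$ comes from \eqref{two} with $s = \alpha$.
\end{proof}

\begin{Corollary}\label{lattice}
The nonzero $C$-invariant subspaces contained in $\K_{\alpha}$ are the spaces $\M = X(\theta H^2)$ with $\theta$ inner. On each of them, $I - C$ is similar to $S$ and $X\theta$ is a cyclic vector for $C$. In particular, $(u_{\alpha} - e^{-\alpha})/z$ is cyclic for the restriction of $C$ to $\K_{\alpha}$.
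\end{Corollary}

\begin{proof}
By Beurling's theorem, the nonzero invariant subspaces of $S$ are the spaces $\theta H^2$. The map $f \mapsto X(\theta f)$ is an isomorphism of $H^2$ onto $\M$ which intertwines $S$ with $I - C$ and sends the cyclic vector $1$ to $X\theta$.
\end{proof}

It follows that $(I - C)|_{\M}$ has spectrum $\overline{\D}$ and a closed range of co-dimension one. A conformal map of $\D$ onto the right half plane turns Corollary \ref{lattice} into the parameterization stated in \cite{GPR}.

\section{Finite co-dimensional invariant subspaces}\label{finite}

These are the orthogonal complements of the finite dimensional invariant subspaces of $C^*$. The description below comes from \cite[\S 3]{GPR}, where it is deduced from a result in \cite{GP} that uses a theorem of Domar \cite{Domar}. We need only the differential operator that inverts $C^*$, which also appears in \cite{GP}.

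\begin{Theorem}
A finite dimensional subspace $\N$ of $H^2$ is invariant for $C^*$ if and only if it is spanned by a finite union of sets
$$\{(1-z)^{\mu}(\log(1-z))^j : 0 \leq j \leq k\}, \quad \re \mu > -\tfrac{1}{2}, \; k \geq 0.$$
\end{Theorem}

\begin{proof}
For $g$ analytic on $\D$, let $Dg := -(1-z)g'$, so that $(I + D)g = -((1-z)g)'$. By \eqref{monomial}, the identity $(I + D)C^* f = f$ holds for polynomials. It extends to all $f \in H^2$, since norm convergence implies locally uniform convergence. In particular, $C^*$ is injective. So is $I + D$ on $H^2$, because $1/(1-z) \notin H^2$. If either of these two maps sends $\N$ into itself, then it sends $\N$ onto itself, and the other is its inverse on $\N$. Thus $C^*\N \subset \N$ if and only if $D\N \subset \N$.

In the variable $y = \log(1-z)$ we have $D = d/dy$, and the listed functions become $y^j e^{\mu y}$. The spans in the statement are therefore invariant for $D$. Conversely, let $D\N \subset \N$ and let $p$ be the characteristic polynomial of $D|_{\N}$. Then $\N$ lies in the solution space of $p(d/dy)g = 0$, and equals it since both have dimension $\deg p$. This space is spanned by the functions $y^j e^{\mu y}$, where $\mu$ is a root of $p$ and $j$ is less than its multiplicity. Lastly, $(1-z)^{\mu}(\log(1-z))^j$ belongs to $H^2$ exactly when $\re \mu > -\tfrac{1}{2}$.
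\end{proof}

\section{Some final remarks}\label{final}

It is also shown in \cite[\S 6]{GPR}, by means of Domar's theorem, that a proper invariant subspace {\em containing} some $\K_{\alpha}$ is again of the form $\K_{\beta}$. We have neither used nor reproved that result.

In \S 8 of the arXiv version of \cite{GPR} (we have not compared the journal text), the function
$$g_{\alpha}(z) := \frac{1 - u_{\alpha}(z)}{1+z}$$
is stated to be cyclic for $C$ on $\K_{\alpha}$. The derivation discards a weight which is bounded above and below. This does not affect similarity, but it does change individual vectors. In our notation, it replaces the cyclic vector $W1$ by $W(e^{-s}) = g_{\alpha}$. The obstruction for $g_{\alpha}$ comes from the complex zeros of the incomplete gamma function. These are a classical topic \cite{Kol}, but we include the little that we need.

\begin{Proposition}
For all sufficiently large $\alpha$, the vector $g_{\alpha}$ is not cyclic for the restriction of $C$ to $\K_{\alpha}$.
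\end{Proposition}

\begin{proof}
For $\re a > \tfrac{1}{2}$, the functional $\Lambda_a \phi := \int_0^{\alpha} \phi(x)\, x^{a-1}\, dx$ is bounded and nonzero on $L^2(0,\alpha)$, and Fubini's theorem gives $\Lambda_a Q = a^{-1}\Lambda_a$. Its kernel is thus a proper invariant subspace of $Q$. By \eqref{intertwine}, it is enough to find such an $a$ with
$$\gamma(a,\alpha) := \int_0^{\alpha} e^{-x} x^{a-1}\, dx = 0.$$
Put $a = \alpha + \tau\sqrt{\alpha}$ and $x = \alpha e^{-y/\sqrt{\alpha}}$. Then $\gamma(a,\alpha) = \alpha^{a - 1/2} e^{-\alpha}\, G_{\alpha}(\tau)$, where
$$G_{\alpha}(\tau) := \int_0^{\infty} e^{-\tau y - h_{\alpha}(y)}\, dy$$
and
$$h_{\alpha}(y) := \alpha e^{-y/\sqrt{\alpha}} - \alpha + y\sqrt{\alpha} = y^2 \int_0^1 (1-r)\, e^{-ry/\sqrt{\alpha}}\, dr.$$
As $\alpha \to \infty$, $h_{\alpha}(y)$ increases to $y^2/2$. For $|\tau| \leq R$ and $\alpha \geq (R+1)^2$ we therefore have $h_{\alpha}(y) \geq (R+1)y - (R+1)^2$, so the integrand of $G_{\alpha}$ is dominated by a multiple of $e^{-y}$. Hence $G_{\alpha}$ converges locally uniformly to
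$$G(\tau) := \int_0^{\infty} e^{-\tau y - y^2/2}\, dy.$$
This entire function satisfies $|G(\tau)| \leq \sqrt{2\pi}\, e^{|\tau|^2/2}$. It is not the exponential of a polynomial, since $\tau G(\tau) \to 1$ as $\tau \to +\infty$. By Hadamard's factorization theorem, $G$ has a zero $\tau_0$. By Hurwitz's theorem, for all large $\alpha$ the function $G_{\alpha}$ has a zero $\tau$ with $|\tau - \tau_0| < 1$. The corresponding $a$ has real part at least $\alpha - (|\tau_0| + 1)\sqrt{\alpha}$, which exceeds $\tfrac{1}{2}$ for large $\alpha$.
\end{proof}

The conclusion of \cite{GPR} that $\K_{\alpha}$ and its invariant subspaces are cyclic stands, as Corollary \ref{lattice} shows. Only the explicit vector, together with the statements about its Kriete--Trutt transform, needs to be changed.

\begin{thebibliography}{99}

\bibitem{AM} J. Agler and J. E. McCarthy, {\em Beurling's theorem for the Hardy operator on $L^2[0,1]$}, arXiv:2206.03462.

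\bibitem{AK} A. Aleman and B. Korenblum, {\em Volterra invariant subspaces of $H^p$}, Bull. Sci. Math. {\bf 132} (2008), 510--528.

\bibitem{BHS} A. Brown, P. R. Halmos, and A. L. Shields, {\em Ces\`{a}ro operators}, Acta Sci. Math. (Szeged) {\bf 26} (1965), 125--137.

\bibitem{CW} C. C. Cowen and R. G. Wahl, {\em Shift-invariant subspaces invariant for composition operators on the Hardy--Hilbert space}, Proc. Amer. Math. Soc. {\bf 142} (2014), 4143--4154.

\bibitem{Domar} Y. Domar, {\em Translation invariant subspaces of weighted $l^p$ and $L^p$ spaces}, Math. Scand. {\bf 49} (1981), 133--144.

\bibitem{Duren} P. L. Duren, {\em Theory of $H^p$ spaces}, Academic Press, New York, 1970.

\bibitem{EN} B. H. Eidt and S. W. Noor, {\em Beurling and model subspaces invariant under a universal operator}, arXiv:2406.07774.

\bibitem{GP} E. A. Gallardo-Guti\'errez and J. R. Partington, {\em Insights on the Ces\`{a}ro operator: shift semigroups and invariant subspaces}, J. Anal. Math. {\bf 152} (2024); arXiv:2206.11882.

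\bibitem{GPR} E. A. Gallardo-Guti\'errez, J. R. Partington, and W. T. Ross, {\em Invariant subspaces of the Ces\`{a}ro operator}, Ann. Inst. Fourier (Grenoble), published online 2026. Section numbers refer to arXiv:2307.06923.

\bibitem{GMR} S. R. Garcia, J. Mashreghi, and W. T. Ross, {\em Introduction to model spaces and their operators}, Cambridge University Press, Cambridge, 2016.

\bibitem{Kol} K. S. K\"olbig, {\em On the zeros of the incomplete gamma function}, Math. Comp. {\bf 26} (1972), 751--755.

\bibitem{KT1} T. L. Kriete and D. Trutt, {\em The Ces\`{a}ro operator in $\ell^2$ is subnormal}, Amer. J. Math. {\bf 93} (1971), 215--225.

\bibitem{KT2} T. L. Kriete and D. Trutt, {\em On the Ces\`{a}ro operator}, Indiana Univ. Math. J. {\bf 24} (1974/75), 197--214.

\bibitem{Liang} Y. Liang, {\em Almost invariant subspaces of the Ces\`{a}ro operator and nearly invariant semigroup models}, arXiv:2611.39312.

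\bibitem{Sar} D. Sarason, {\em A remark on the Volterra operator}, J. Math. Anal. Appl. {\bf 12} (1965), 244--246.

\bibitem{Sis} A. G. Siskakis, {\em Composition semigroups and the Ces\`{a}ro operator on $H^p$}, J. London Math. Soc. (2) {\bf 36} (1987), 153--164.

\bibitem{Szego} G. Szeg\H{o}, {\em Orthogonal polynomials}, 4th ed., American Mathematical Society, Providence, RI, 1975.

\end{thebibliography}

\end{document}
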